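\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\vol}{\operatorname{vol}}

\title[Monodromy and algebraic constant terms]
{Monodromy of constant term series and the classification of algebraic constant terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zagier asked which sequences are constant terms of powers of Laurent polynomials. We answer this question for sequences with algebraic generating series: such a constant term always comes from a Laurent polynomial in one variable. As an application, we determine the integral factorial ratios of height one which are constant terms. In particular, Chebyshev's ratio $(30n)!\,n!/((15n)!\,(10n)!\,(6n)!)$ is not a constant term in any number of variables. The main step is a theorem on an arbitrary complex Laurent polynomial, with no non-degeneracy or positivity assumption. The monodromy of its constant term series is irreducible and self-dual, and it detects the number of variables on which the series really depends.
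\end{abstract}

\maketitle

\section{Introduction}

A sequence $(A(n))_{n\ge0}$ of complex numbers is called a \emph{constant term} if there are Laurent polynomials $f$ and $g$, in any number of variables, such that
\[
A(n)=\ct(f^ng)\qquad(n\ge0),
\]
where $\ct$ denotes the constant coefficient. Such sequences count lattice walks, give the periods used in mirror symmetry, and satisfy strong congruences. Their generating series are diagonals of rational functions. A question raised by Zagier \cite{Zagier}, in the form given by Bostan, Straub and Yurkevich \cite{BSY}, asks which diagonals are constant terms. It was answered in \cite{BSY} for rational generating series by means of congruences. The next case, that of algebraic series, has remained open. Congruences of that kind do not suffice there, and there is no a priori bound for the number of variables.

In this paper, we settle the algebraic case. We then decide the question for every integral factorial ratio of height one. Both results rest on a description of the monodromy of the series $\sum_n\ct(f^n)t^n$ which holds for every $f$. Zagier's question for transcendental diagonals remains open; for those we obtain only necessary conditions.

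\subsection{Case of algebraic series}

Let $f\in\CC[x_1^{\pm1},\dots,x_d^{\pm1}]$ and let $\Delta(f)\subset\RR^d$ be its Newton polytope. If $0\in\Delta(f)$, let $\delta(f)$ be the dimension of the face of $\Delta(f)$ which has $0$ in its relative interior. If $0\notin\Delta(f)$, put $\delta(f)=0$. Thus $\delta(f)=d$ when $0$ is an interior point of $\Delta(f)$.

\begin{thm}\label{main algebraic}
\begin{enumerate}
\item Let $f$ and $g$ be complex Laurent polynomials such that $\ct(f^ng)\neq0$ for some $n\ge0$. Then $\sum_{n\ge0}\ct(f^ng)t^n$ is algebraic over $\CC(t)$ if and only if $\delta(f)\le1$.
\item A sequence $A$ is a constant term with algebraic generating series if and only if there are $m\ge0$ and Laurent polynomials $\varphi,\psi_0,\dots,\psi_m$ in one variable such that
\begin{equation}\label{normal form}
A(n)=\sum_{j=0}^{\min(m,n)}\binom nj\ct(\varphi^{n-j}\psi_j)\qquad(n\ge0).
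\end{equation}
\end{enumerate}
\end{thm}

The right-hand side of \eqref{normal form} is the constant term of $(\varphi(x)+y)^n\sum_j\psi_j(x)y^{-j}$. Hence two variables suffice for every algebraic constant term.

The algebraicity for $\delta(f)\le1$ is classical (cf.\ \cite{Furstenberg}), and the content of the theorem is the converse. When $g=1$ and the coefficients of $f$ are positive algebraic numbers, the converse follows from the local limit theorem and Flajolet's criterion \cite{Flajolet}. For general coefficients, the dominant critical points may be degenerate, may lie at infinity, or may cancel each other. The closest earlier result in this generality is the theorem of Duistermaat and van der Kallen \cite{DvdK}, which says that $\ct(f^n)\ne0$ for some $n\ge1$ whenever $0\in\Delta(f)$.

\subsection{Case of factorial ratios}

An \emph{integral factorial ratio of height one} is a sequence of integers of the form
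\begin{equation}\label{ratio}
A(n)=\frac{(a_1n)!\cdots(a_Kn)!}{(b_1n)!\cdots(b_{K+1}n)!},
\qquad \sum_{i=1}^Ka_i=\sum_{j=1}^{K+1}b_j,
\end{equation}
where the $a_i$ and $b_j$ are positive integers. Rodriguez-Villegas \cite{RV} proved that its generating series is algebraic. Bober \cite{Bober} showed that, up to replacing $n$ by a multiple, these sequences form three infinite families and $52$ sporadic examples.

\begin{thm}\label{main ratio}
An integral factorial ratio of height one is a constant term if and only if it is equal to
\[
\binom{(k+l)n}{kn}\qquad\text{or}\qquad
\frac{(2kn)!\,(2ln)!}{(kn)!\,(ln)!\,((k+l)n)!}
\]
for some positive integers $k$ and $l$.
\end{thm}

These are two of the three infinite families. We obtain the following at once.

\begin{cor}\label{examples}
None of the $52$ sporadic ratios is a constant term. Neither
\[
\frac{(30n)!\,n!}{(15n)!\,(10n)!\,(6n)!}
\qquad\text{nor}\qquad
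\frac{(8n)!\,n!}{(4n)!\,(3n)!\,(2n)!}
\]
is a constant term.
\end{cor}

The first sequence is the one used by Chebyshev to count primes. The second was raised as a test case in connection with \cite{BSY}. Both satisfy the congruences by which sequences are excluded in that paper. Our proof of Theorem \ref{main ratio} is uniform, and it uses neither Bober's list nor the classification of finite reflection groups.

\subsection{Monodromy of constant term series}

Put
\[
F_f(t)=\sum_{n\ge0}\ct(f^n)t^n .
\]
This series has analytic continuation along all paths avoiding a finite set. Let $V_f$ be the vector space spanned by all its branches at a base point near $t=0$. We regard $V_f$ as a representation of the fundamental group of the complement of that finite set.

\begin{thm}\label{main monodromy}
Let $f$ be a complex Laurent polynomial with $\delta=\delta(f)\ge1$.
\begin{enumerate}
\item The representation $V_f$ is irreducible.
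\item Every Jordan block of the local monodromy of $V_f$ at $t=0$ has size at most $\delta$. Exactly one block has size $\delta$ and eigenvalue $1$.
\item The representation $V_f$ is defined over $\ZZ$. It preserves a non-degenerate bilinear form, which is alternating for even $\delta$ and symmetric for odd $\delta$.
\end{enumerate}
\end{thm}

\begin{cor}\label{operator}
Under the same assumption, the linear differential operator over $\CC(t)$ of least order annihilating $F_f$ is irreducible, and its order is at least $\delta$. Its differential Galois group is contained in a symplectic group for even $\delta$, and in an orthogonal group for odd $\delta$. The series $F_f$ determines $\delta$, and it is transcendental if $\delta\ge2$.
\end{cor}

For non-degenerate $f$, the Hodge theory of the hypersurfaces $f=s$ was developed by Batyrev \cite{Batyrev}. The description of $V_f$ as an irreducible summand of a variation of Hodge structure appears in the survey \cite{CCGGK}, but we know of no earlier proof for an arbitrary $f$. Corollary \ref{operator} applies to the lattice Green function of the face-centred cubic lattice in every dimension. In small dimensions, irreducibility and self-duality of that operator were found by computer (see \cite{ZHM} and \cite{HKMZ}).

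We prove Theorem \ref{main monodromy} from one elementary estimate: if $0$ is an interior point of $\Delta(f)$, the subset $\{|f|<R\}$ of $(\CC^\times)^d$ has Haar measure of order $(\log R)^d$. The finiteness of this measure shows that the relevant differential forms on the fibres of $f$ are holomorphic. The upper bound and a Liouville theorem on the torus give the irreducibility. The lower bound produces the Jordan block of size $d$.

\subsection{Organization of this paper}

Theorem \ref{main monodromy} and Corollary \ref{operator} are proved in \S\ref{sec monodromy}. In \S\ref{sec algebraic}, we remove the factor $g$ by reduction modulo primes and deduce Theorem \ref{main algebraic}. In \S\ref{sec ratio}, we study Laurent polynomials in one variable with hypergeometric monodromy and prove Theorem \ref{main ratio}.

\subsection{Notation}

For $m\in\ZZ^d$ we write $x^m=x_1^{m_1}\cdots x_d^{m_d}$. We put $T=(\CC^\times)^d$ and
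\[
\Omega=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_d}{x_d}.
\]
Points of $T$ are written as $x=e^{u+\sqrt{-1}\theta}$ with $u\in\RR^d$ and $\theta\in(\RR/2\pi\ZZ)^d$, and $\vol$ is the measure $du\,d\theta$. The characteristic function of a set $I$ is $\one_I$. The notation $X\ll Y$ means $X=O(Y)$, and $X\asymp Y$ means $X\ll Y\ll X$. Implied constants may depend on $f$.

\section{Monodromy of constant term series}\label{sec monodromy}

This section is devoted to Theorem \ref{main monodromy}.

\subsection{Preliminaries on variations of Hodge structure}\label{Hodge}

Let $Z$ be a smooth projective variety of dimension $d\ge1$ and $f\colon Z\to\PP^1$ a non-constant morphism. Let $U\subset\CC$ be a non-empty Zariski open set over which $f$ is smooth. Put $X_s=f^{-1}(s)$, and let $D$ be the reduced fibre over $\infty$. The primitive parts of $H^{d-1}(X_s,\QQ)$ form a polarized variation of Hodge structure $\Hcal$ on $U$. It contains the classes of all holomorphic $(d-1)$-forms. The polarization is a flat $(-1)^{d-1}$-symmetric bilinear form. It gives a flat Hermitian form $h$ on $\Hcal_\CC$, which we normalize so that $h(\eta,\eta)$ is the square of the $L^2$-norm for a holomorphic $(d-1)$-form $\eta$.

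We use the following standard results. In (H2)--(H4), $M$ denotes the local monodromy at $s=\infty$, and $N$ is the logarithm of its unipotent part.

\begin{itemize}
\item[(H1)] $\Hcal_\CC$ is an orthogonal direct sum of complex subvariations of Hodge structure whose underlying local systems are irreducible (\cite[Th\'eor\`eme 4.2.6]{HodgeII}, \cite[Proposition 1.13]{DeligneFin}).

\item[(H2)] The eigenvalues of $M$ are roots of unity, and its Jordan blocks have size at most $d$. The Gauss--Manin connection has regular singularities (\cite[Theorems 4.13 and 6.1]{Schmid}). Thus, on a sector at $\infty$, the coordinates of an algebraic section in a flat basis are convergent sums $\sum_\mu s^\mu P_\mu(\log s)$. Here the $P_\mu$ are polynomials of degree less than $d$, and the exponents $\mu$ are rational, bounded above, and of bounded denominator.

\item[(H3)] On a sector at $\infty$, the Hodge norm of a flat section of $\Hcal_\CC$ or of its dual is bounded by a power of $\log|s|$ (\cite[Theorem 6.6]{Schmid}).

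\item[(H4)] The space $H^{d-1}(X_s,\QQ)$ carries a limit mixed Hodge structure at $\infty$, in which the image of $N^{d-1}$ lies in $W_0$. The specialization map $H^{d-1}(D,\QQ)\to H^{d-1}(X_s,\QQ)$ is a morphism of mixed Hodge structures, and its image is $\ker(M-1)$ (\cite[Chapter 11]{PS}, \cite[Corollaire 6.2.9]{BBD}).
\end{itemize}

\subsection{Faces and sublevel sets}

Let $f$ be a Laurent polynomial in $d$ variables. If $0\in\Delta(f)$, let $\Delta_0$ be the face which has $0$ in its relative interior. Let $f_0$ be the sum of the terms of $f$ with exponents in $\Delta_0$, and let $L$ be the intersection of $\ZZ^d$ with the linear span of $\Delta_0$. If $0\notin\Delta(f)$, put $f_0=0$ and $L=0$. By choosing a basis of $L$, we regard $f_0$ as a Laurent polynomial in $\delta(f)$ variables.

\begin{lem}\label{face}
For every Laurent polynomial $g$, there are Laurent polynomials $g_0,\dots,g_m$ with exponents in $L$ such that
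\[
\ct(f^ng)=\sum_{j=0}^{\min(m,n)}\binom nj\ct(f_0^{n-j}g_j)\qquad(n\ge0).
\]
Moreover, $F_f=F_{f_0}$.
\end{lem}

\begin{proof}
Put $f_1=f-f_0$. There is a linear form on $\RR^d$ which vanishes on $L$ and is positive on all exponents of $f_1$. Let $g_j$ be the sum of the terms of $f_1^jg$ with exponents in $L$. Then $g_j=0$ for large $j$, and for all $j\ge1$ if $g=1$. Since $\ct(f_0^{n-j}f_1^jg)=\ct(f_0^{n-j}g_j)$, the binomial theorem gives both assertions.
\end{proof}

By Lemma \ref{face}, we may and do assume in the rest of \S\ref{sec monodromy} that $d=\delta(f)\ge1$. In other words, $0$ is an interior point of $\Delta(f)$.

\begin{lem}\label{volume}
For all large $R$, we have $\vol\{x\in T\mid |f(x)|<R\}\asymp(\log R)^d$. This set contains $\{|u|\le c\log R\}$ for a constant $c>0$.
\end{lem}

\begin{proof}
Let $\phi(u)$ be the maximum of $\langle m,u\rangle$ over the exponents $m$ of $f$. Since $0$ is an interior point, $\phi(u)\asymp|u|$. The bound $|f|\ll e^{\phi(u)}$ gives the second assertion, and hence the lower bound.

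For the upper bound, we use a simple form of an inequality of Lawton \cite{Lawton}. Let $P$ be a polynomial in one variable of degree at most $B$, with roots $z_j$, whose largest coefficient has absolute value $H>0$. Its Mahler measure is at least $2^{-B}H$. For $|z|=1$ we therefore have
\[
|P(z)|\ge4^{-B}H\prod_j\min(1,|z-z_j|).
\]
It follows that $\{|z|=1,\ |P(z)|<R\}$ has measure $O((R/H)^{1/B})$, with a constant depending only on $B$.

Choose $a\in\ZZ^d$ such that the integers $\langle m,a\rangle$ are distinct for the exponents $m$ of $f$. For any $x\in T$, the function $z\mapsto f(x_1z^{a_1},\dots,x_dz^{a_d})$ is a power of $z$ times a polynomial of a fixed degree $B$, and $H\asymp e^{\phi(u)}$ for this polynomial. Averaging over $\theta$, we see that for fixed $u$ the set of $\theta$ with $|f|<R$ has measure $O((Re^{-\phi(u)})^{1/B})$. Hence the volume in question is
\[
\ll\int_{\RR^d}\min\bigl(1,(Re^{-\phi(u)})^{1/B}\bigr)\,du\ll(\log R)^d.\qedhere
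\]
\end{proof}

\subsection{Proof of Theorem \ref{main monodromy}}\label{proof monodromy}

By resolution of singularities, there is a smooth projective variety $Z\supset T$ such that $Z\setminus T$ is a simple normal crossing divisor and $f$ extends to a morphism $Z\to\PP^1$. We use the notation of \S\ref{Hodge} for this morphism.

The form $\Omega$ has at most simple poles along $Z\setminus T$. By Lemma \ref{volume}, it is locally square integrable on $Z\setminus D$. Hence it is holomorphic on $Z\setminus D$. The relation $\Omega=\omega\wedge df$ thus defines a non-zero holomorphic $(d-1)$-form $\omega_s$ on $X_s$ for each $s\in U$. We regard $\omega$ as an algebraic section of the Gauss--Manin bundle. Let $dA$ be the area measure on $\CC$. Fubini's theorem and Lemma \ref{volume} give
\begin{equation}\label{growth}
\int_{|s|<R}h(\omega_s,\omega_s)\,dA(s)\asymp(\log R)^d
\end{equation}
for large $R$. Let $\Pcal$ be the space of periods of $\omega$, that is, of germs $s\mapsto\int_\gamma\omega_s$ at a base point near $\infty$, where $\gamma$ is a flat family of classes in $H_{d-1}(X_s,\CC)$.

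The next lemma is a version of the residue formula used in \cite{DvdK}.

\begin{lem}\label{period}
The function $s^{-1}F_f(1/s)$ belongs to $\Pcal$.
\end{lem}

\begin{proof}
Let $T_1\subset T$ be the compact torus $u=0$. For large $|s|$, we have
\[
s^{-1}F_f(1/s)=\frac1{(2\pi\sqrt{-1})^d}\int_{T_1}\frac{\Omega}{s-f}.
\]
The integrand is holomorphic on $Z\setminus X_s$, because $1/(s-f)$ vanishes on $D$. The restriction $H^d(Z,\QQ)\to H^d(T,\QQ)$ is zero, since the two spaces are pure of weights $d$ and $2d$. Hence $T_1$ is homologous to zero in $Z$. By the exact sequence
\[
H_{d-1}(X_s,\QQ)\longrightarrow H_d(Z\setminus X_s,\QQ)\longrightarrow H_d(Z,\QQ),
\]
$T_1$ is homologous in $Z\setminus X_s$ to the tube over a cycle $\gamma$ on $X_s$. A chain realizing this homology has compact support, so it also avoids the nearby fibres. Leray's residue formula now shows that the integral is a constant multiple of $\int_\gamma\omega$ in a neighbourhood of $s$.
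\end{proof}

\begin{prop}\label{one summand}
Let $\Hcal_\CC=\bigoplus_i\Scal_i$ be a decomposition as in {\rm(H1)}. Then $\omega$ is a section of a single summand.
\end{prop}

\begin{proof}
Write $\omega=\sum_i\omega_i$ according to the decomposition. The projections are flat and preserve Hodge types. Hence $\omega_i$ is a holomorphic family of holomorphic $(d-1)$-forms, and $\omega_i\wedge df$ is a holomorphic $d$-form on $f^{-1}(U)$. On $T\cap f^{-1}(U)$, write this form as $G_i\Omega$.

By orthogonality, $h(\omega_i,\omega_i)\le h(\omega,\omega)$. Thus \eqref{growth} gives
\begin{equation}\label{L2}
\int_{|f|<R}|G_i|^2\,du\,d\theta\ll(\log R)^d .
\end{equation}
In particular, $G_i$ is locally square integrable on $T$. It therefore extends holomorphically across the finitely many fibres of $f$ that were removed. Let $G_i=\sum_{m\in\ZZ^d}c_mx^m$ be its Laurent expansion on $T$. By Parseval's identity, \eqref{L2} and the second assertion of Lemma \ref{volume}, we have
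\[
|c_m|^2\int_{|u|\le\rho}e^{2\langle m,u\rangle}\,du\ll\rho^d\qquad(\rho\to\infty).
\]
For $m\ne0$ the integral grows exponentially, so $c_m=0$. Hence each $\omega_i$ is a constant multiple of $\omega$. Since the sum is direct, only one of them is non-zero.
\end{proof}

Let $\Scal$ be the summand given by Proposition \ref{one summand}. Pairing with $\omega$ is an equivariant surjection from the dual of $\Scal$ onto $\Pcal\neq0$. It is an isomorphism because $\Scal$ is irreducible. In view of Lemma \ref{period}, the branches of $s^{-1}F_f(1/s)$ span $\Pcal$. With $t=1/s$, we obtain
\begin{equation}\label{iso}
V_f\cong\Pcal\cong\Scal^\vee .
\end{equation}

\begin{prop}\label{block}
The action of $M$ on $\Scal$ has a Jordan block of size $d$ with eigenvalue $1$.
\end{prop}

\begin{proof}
We work on a sector $0\le\arg s\le2\pi$ at $\infty$ and trivialize $\Scal$ there by flat sections. By (H3), every coordinate $P$ of $\omega$ satisfies $|P(s)|^2\ll(\log|s|)^Bh(\omega_s,\omega_s)$ for some $B$. By \eqref{growth}, the integral of $|P|^2$ over the part $|s|<R$ of the sector is bounded by a power of $\log R$. Hence all exponents $\mu$ in the expansion (H2) of $P$ satisfy $\mu\le-1$. Therefore, for some $\epsilon>0$,
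\[
\omega_s=s^{-1}\bigl(v(z)+O(|s|^{-\epsilon})\bigr),\qquad z=\frac{\log s}{2\pi\sqrt{-1}},
\]
where $v$ is a polynomial with values in the space of flat sections of $\Scal$.

Since $\omega$ is single-valued, we have $v(z+1)=Mv(z)$ for a suitable orientation of the loop defining $M$. Thus $M-1$ acts on $v$ as a difference operator, and $v(0)$ lies in the generalized eigenspace of $M$ for the eigenvalue $1$. We have $v(z)=e^{zN}v(0)$, because both sides are polynomials which agree on $\ZZ$. As $M$ preserves $h$, the operator $N$ is skew for $h$, and
\[
h(v(z),v(z))=h\bigl(e^{(z-\bar z)N}v(0),v(0)\bigr),\qquad z-\bar z=\frac{\log|s|}{\pi\sqrt{-1}}.
\]
Let $e\ge0$ be the largest size of a Jordan block of $M$ on $\Scal$ with eigenvalue $1$. The expression above is a polynomial in $\log|s|$ of degree less than $e$. The left-hand side of \eqref{growth} is consequently $O((\log R)^e)$. This gives $e\ge d$, and (H2) gives $e=d$.
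\end{proof}

\begin{lem}\label{weight zero}
If $d\ge2$, then $\dim W_0H^{d-1}(D,\QQ)\le1$.
\end{lem}

\begin{proof}
Put $Z^\circ=Z\setminus D$. We have exact sequences of mixed Hodge structures
\begin{gather*}
H^{d-1}(Z)\longrightarrow H^{d-1}(D)\longrightarrow H^d_c(Z^\circ),\\
H^d_c(T)\longrightarrow H^d_c(Z^\circ)\longrightarrow H^d_c(Z^\circ\setminus T),
\end{gather*}
and $W_0$ is an exact functor. The space $H^{d-1}(Z)$ is pure of weight $d-1>0$. The space $W_0H^d_c(Z^\circ\setminus T)$ is the $d$th cohomology of the dual complex of $Z\setminus T$ relative to that of $D$. It vanishes, since these complexes have dimension at most $d-1$. Hence $W_0H^{d-1}(D)$ is a subquotient of $H_c^d(T)$, which is one-dimensional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main monodromy}]
Assertion (1) follows from \eqref{iso}. Assertion (2), except for the uniqueness of the block, follows from (H2) and Proposition \ref{block}. We prove the uniqueness, and show at the same time that a stalk of $\Scal$ contains a non-zero rational vector.

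Suppose $d\ge2$. Let $E$ be the image under $N^{d-1}$ of the generalized $1$-eigenspace of $M$ on $\Hcal$. It is a rational subspace, and its dimension is the number of blocks of size $d$ with eigenvalue $1$. It lies in $W_0\cap\ker(M-1)$. By (H4) and Lemma \ref{weight zero}, $\dim E\le1$. By Proposition \ref{block}, $E$ is a line contained in $\Scal$.

Suppose $d=1$. Then $X_s$ consists of the roots $\xi(s)$ of $f(x)=s$, the stalk of $\Hcal$ is the space of functions on $X_s$, and $\omega_s$ takes the value $\xi'(s)/\xi(s)$ at $\xi(s)$. The product of the roots does not depend on $s$. Hence $\Scal$ is contained in the space of functions with sum zero. The permutation $M$ has two cycles, which correspond to the poles $0$ and $\infty$ of $f$. So the $M$-invariant functions with sum zero form a rational line. By Proposition \ref{block}, this line is the space of $M$-invariants of $\Scal$.

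This completes the proof of (2). Since $\Scal$ is irreducible, it is generated by any of its non-zero vectors, and so it is defined over $\QQ$. It is then a rational subvariation of $\Hcal$, and the polarization is non-degenerate on it. The integral cohomology classes in $\Scal$ form an invariant lattice. Now (3) follows from \eqref{iso}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{operator}]
By (H2), the elements of $V_f$ have moderate growth at all singular points. Hence $V_f$ is the solution space of a Fuchsian operator over $\CC(t)$, which is the operator of least order annihilating $F_f$. Its differential Galois group is the Zariski closure of the monodromy group. An algebraic function has finite monodromy, and so has no Jordan block of size greater than one. All assertions now follow from Theorem \ref{main monodromy}.
\end{proof}

\begin{rem}
Irreducibility alone is a useful test. For $k\ge3$, the closed walks at a vertex of the $k$-regular tree have the generating series
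\[
\frac{2(k-1)}{k-2+k\sqrt{1-4(k-1)t^2}}.
\]
Its two branches are linearly independent, and their sum $(k-2)/(k^2t^2-1)$ is invariant under monodromy. Hence the moments of the Kesten--McKay measure are not of the form $\ct(f^n)$ for any Laurent polynomial $f$.
\end{rem}

\section{Algebraic constant terms}\label{sec algebraic}

In this section, we pass from $\ct(f^ng)$ to $\ct(f^n)$ and prove Theorem \ref{main algebraic}. The Laurent polynomials $f$ and $g$ are arbitrary, and we put $A(n)=\ct(f^ng)$.

\subsection{Reduction modulo primes}

All the numbers $A(n)$ and $\ct(f^n)$ lie in the ring generated by the coefficients of $f$ and $g$. By a \emph{reduction} we mean a homomorphism $a\mapsto\bar a$ from a finitely generated subring of $\CC$ containing these coefficients to $\overline{\mathbb F}_p$, for some prime $p$. Residue fields of finitely generated rings at maximal ideals are finite. Thus, after adjoining inverses, we can always find a reduction under which finitely many given non-zero numbers are defined and remain non-zero. In particular, $p$ can be taken as large as we wish.

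The following congruence is the main tool of \cite{BSY}.

\begin{lem}\label{congruence}
Let $r\ge0$. If $p$ exceeds the absolute values of all coordinates of the exponents of $f^rg$, then every reduction of characteristic $p$ satisfies
\[
\overline{A(pn+r)}=\overline{A(r)}\cdot\overline{\ct(f^n)}^{\,p}\qquad(n\ge0).
\]
\end{lem}

\begin{proof}
If $\bar f^{\,n}=\sum_mc_mx^m$, then $\bar f^{\,pn}=\sum_mc_m^px^{pm}$. After multiplication by $\bar f^{\,r}\bar g$, only $m=0$ contributes to the constant term.
\end{proof}

We combine it with a bound which is uniform in $p$. The use of the Cartier operator for this purpose comes from the proofs of Christol's theorem (see \cite{Christol} and \cite{Bridy}).

\begin{lem}\label{Cartier}
Let $G=\sum_nc_nt^n\in\overline{\mathbb F}_p[[t]]$ be non-zero. Suppose that $G$ satisfies a non-zero polynomial equation of degree at most $B$ in each of $t$ and $G$. Then, for $0\le r<p$, the series $H=\sum_nc_{pn+r}^{1/p}t^n$ satisfies a non-zero polynomial equation of degree at most $4B^2+12B$ in each of $t$ and $H$.
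\end{lem}

\begin{proof}
We may assume $H\ne0$. Let $Y$ be the smooth projective curve with function field $\overline{\mathbb F}_p(t,G)$. The functions $t$ and $G$ have degree at most $B$ on $Y$, and the genus of $Y$ is at most $B^2$. The inclusion of the function field in $\overline{\mathbb F}_p((t))$ defines a point of $Y$ at which $t$ is a uniformizer. Let $\mathcal C$ be the Cartier operator on the rational differentials of $Y$. Expanding at this point, we get
\[
\mathcal C\Bigl(t^{-r}G\,\frac{dt}t\Bigr)=H\,\frac{dt}t.
\]
In particular, $H$ is a rational function on $Y$.

At any point $y\in Y$, the Cartier operator satisfies $v_y(\mathcal C\eta)\ge\lfloor v_y(\eta)/p\rfloor$. Since $r<p$, we obtain
\[
v_y(H)\ge-|v_y(t)|-|v_y(G)|-2|v_y(dt/t)|.
\]
The sums of $|v_y(t)|$ and of $|v_y(G)|$ over $Y$ are each at most $2B$. The differential $dt/t$ has at most $2B$ poles, all simple, so the sum of $|v_y(dt/t)|$ is at most $2B^2+4B$. Hence $H$ has degree at most $4B^2+12B$ on $Y$. The irreducible equation relating $t$ and $H$ has the required degrees.
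\end{proof}

\begin{prop}\label{transfer}
Suppose that $A$ is not identically zero and that $G=\sum_nA(n)t^n$ is algebraic. Then $F_f$ is algebraic.
\end{prop}

\begin{proof}
Choose $r$ with $A(r)\ne0$. Choose a non-zero polynomial $E$ with $E(t,G)=0$, of degree at most $B$ in each variable, and put $B'=4B^2+12B$. Assume that $F_f$ is transcendental. Then the series $t^iF_f^j$ with $0\le i,j\le B'$ are linearly independent, so the matrix of their coefficients has a non-zero minor of size $(B'+1)^2$.

Take a reduction of sufficiently large characteristic $p>r$ under which this minor, the number $A(r)$ and the polynomial $E$ remain non-zero. By Lemma \ref{congruence}, the series $H$ attached to $\bar G$ in Lemma \ref{Cartier} is $\overline{A(r)}^{\,1/p}\bar F_f$. By Lemma \ref{Cartier}, the series $t^i\bar F_f^{\,j}$ with $0\le i,j\le B'$ are linearly dependent. This contradicts the non-vanishing of the minor.
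\end{proof}

\subsection{Proof of Theorem \ref{main algebraic}}

Suppose that $A$ is not identically zero and has algebraic generating series. Proposition \ref{transfer} and Corollary \ref{operator} give $\delta(f)\le1$. Whenever $\delta(f)\le1$, Lemma \ref{face} shows that $A$ has the form \eqref{normal form} with $\varphi=f_0$. The zero sequence has this form trivially.

We saw in the introduction that every sequence of the form \eqref{normal form} is a constant term. It remains to check that its generating series is algebraic. For small $|t|$, we have
\[
G_j(t):=\sum_{n\ge0}\ct(\varphi^n\psi_j)t^n=\frac1{2\pi\sqrt{-1}}\int_{|x|=1}\frac{\psi_j(x)}{1-t\varphi(x)}\,\frac{dx}x .
\]
This is a finite sum of residues of a rational function with coefficients in $\CC(t)$, and so it is algebraic. The generating series of \eqref{normal form} is
\[
\sum_{j=0}^m\frac{t^j}{j!}\,\frac{d^j}{dt^j}\bigl(t^jG_j(t)\bigr),
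\]
which is algebraic as well. This proves both (1) and (2). \qed

\begin{rem}
By Lemma \ref{congruence}, a non-zero constant term $A$ determines the sequence $\ct(f^n)$, whichever pair $(f,g)$ is used to represent it. By Theorem \ref{main monodromy}, it also determines $\delta(f)$. Thus $\delta(f)$ is an invariant of $A$, and it is a lower bound for the number of variables in every representation of $A$.
\end{rem}

\section{Applications to factorial ratios}\label{sec ratio}

We now prove Theorem \ref{main ratio}. The results above reduce it to a problem in one variable, which we solve by comparing two actions of the monodromy: the linear action on $\Pcal$, and the action on the roots of $f(x)=s$.

\subsection{Preliminaries on hypergeometric series}\label{hypergeometric}

Let $A$ be as in \eqref{ratio}. Then
\begin{equation}\label{quotient}
\frac{A(n+1)}{A(n)}=C\,\frac{(n+\alpha_1)\cdots(n+\alpha_r)}{(n+\beta_1)\cdots(n+\beta_r)},
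\qquad C=\frac{\prod_ia_i^{a_i}}{\prod_jb_j^{b_j}}.
\end{equation}
Here the $\alpha$'s and $\beta$'s are what remains of the numbers $m/a_i$ $(1\le m\le a_i)$ and $m/b_j$ $(1\le m\le b_j)$ after common entries are cancelled. They lie in $(0,1]$. The number $1$ occurs among the $\beta$'s and not among the $\alpha$'s, and $\sum_j\beta_j-\sum_i\alpha_i=1/2$. These parameters determine the rational function $\prod_i(X^{a_i}-1)/\prod_j(X^{b_j}-1)$, and hence they determine $A$.

By \eqref{quotient}, the series $\sum_nA(n)t^n$ satisfies a hypergeometric equation of order $r$, with singular points $t=0$, $1/C$ and $\infty$. We use the following facts from \cite[\S\S2--3]{BH}. The monodromy is irreducible, because no difference $\alpha_i-\beta_j$ is an integer. The eigenvalues of the local monodromy at $t=\infty$ are the numbers $\exp(2\pi\sqrt{-1}\alpha_i)$, none of which is $1$. The local monodromy at $t=1/C$ fixes a hyperplane pointwise and has determinant $\exp(2\pi\sqrt{-1}(\sum_j\beta_j-\sum_i\alpha_i))=-1$. Thus it is a reflection of order two.

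\subsection{Laurent polynomials in one variable}

Let $f\in\CC[x^{\pm1}]$ have lowest exponent $-k<0$ and highest exponent $l>0$. As in \S\ref{proof monodromy}, the space $\Pcal$ is spanned by the functions
\[
\frac{\xi'(s)}{\xi(s)}=\frac1{\xi f'(\xi)},
\]
where $\xi=\xi(s)$ runs over the $k+l$ roots of $f(x)=s$. It is irreducible by \eqref{iso}.

\begin{prop}\label{one variable}
Assume that the exponents of $f$ have greatest common divisor $1$, and that the following hold for some $C\ne0$.
\begin{enumerate}
\item[(i)] The elements of $\Pcal$ have analytic continuation along every path in $\CC\setminus\{0,C\}$.
\item[(ii)] The local monodromy of $\Pcal$ at $s=C$ is a reflection of order two.
\item[(iii)] The local monodromy of $\Pcal$ at $s=0$ fixes no non-zero vector.
\end{enumerate}
Then, after rescaling $x$, the polynomial $f$ is a constant multiple of
\[
\frac{(1+x)^{k+l}}{x^k}\qquad\text{or of}\qquad\frac{(1+x)^{2a}(1-x)^{2b}}{x^{a+b}}
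\]
for some positive integers $a$ and $b$.
\end{prop}

We prepare the notation for the proof. Replacing $x$ by $1/x$, we may assume $c:=l/k\ge1$. If two roots have the same logarithmic derivative, their ratio is a constant $\zeta$ with $f(\zeta x)=f(x)$, and so $\zeta=1$. Hence the functions $\xi'/\xi$ form a set $O\subset\Pcal$ with $k+l$ elements, which the monodromy permutes in the same way as the roots. Write $O=O_0\sqcup O_\infty$ according as $\xi\to0$ or $\xi\to\infty$ when $s\to\infty$. The linear form
\[
\ell(P)=\lim_{s\to\infty}sP(s)\qquad(P\in\Pcal)
\]
takes the value $-1/k$ on $O_0$ and the value $1/l$ on $O_\infty$.

At a critical point of $f$ in $\CC^\times$, the function $1/(xf'(x))$ has a pole. By (i), all critical values therefore lie in $\{0,C\}$. Let $\sigma$ and $\tau$ be the monodromies around $\infty$ and $C$, with the loops chosen so that $\tau\sigma$ is the monodromy along a simple loop around $0$. Then $\sigma$ permutes each of $O_0$ and $O_\infty$ cyclically. By (ii), $\tau$ acts on $O$ as a product of disjoint transpositions. Let $\kappa\ge1$ be their number. We call an element of $O$ \emph{moved} if $\tau$ does not fix it.

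\begin{lem}\label{cycles}
Each transposition of $\tau$ exchanges an element of $O_0$ with an element of $O_\infty$. Each cycle of $\tau\sigma$ consists of one run of consecutive elements in $O_0$, followed by one run in $O_\infty$ which is $c$ times as long.
\end{lem}

\begin{proof}
The cycles of $\tau\sigma$ correspond to the distinct zeros of $f$. Let $\nu$ be their number. The Laurent polynomial $xf'(x)$ has $k+l$ zeros in $\CC^\times$, counted with multiplicity. Of these, $k+l-\nu$ lie over $0$ and $\kappa$ lie over $C$. Hence $\nu=\kappa$.

By (iii), the sum of the elements of any cycle of $\tau\sigma$ is zero. Applying $\ell$, we see that the cycle meets $O_0$ and $O_\infty$ in the proportion $k:l$. So it passes from one of these sets to the other at least twice. A step $P\mapsto\tau\sigma P$ can do so only if $\sigma P$ is moved, and there are exactly $2\kappa$ such steps in total. As there are $\kappa$ cycles, each of these steps changes the set, and each cycle contains exactly two of them.
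\end{proof}

Fix a moved element $P_0\in O_0$, and let
\[
I=\{\dots<i_{-1}<i_0=0<i_1<\cdots\}
\]
be the set of integers $i$ such that $\sigma^iP_0$ is moved. For $j\in\ZZ$, put
\[
P_j=\sigma^{i_j}P_0,\qquad Q_j=\tau P_j,\qquad I_j=I-i_j .
\]
Note that $P_j=P_0$ if and only if $\kappa$ divides $j$. By (ii), there is a linear form $\lambda$ on $\Pcal$ such that
\[
\tau P=P-\lambda(P)\,(P_0-Q_0)\qquad(P\in\Pcal).
\]

\begin{lem}\label{identity}
\begin{enumerate}
\item If $P\in\Pcal$ satisfies $\lambda(\sigma^nP)=0$ for all $n\in\ZZ$, then $P=0$.
\item For all $n,j\in\ZZ$, we have $\lambda(\sigma^nP_j)=\one_{I_j}(n)$ and $\lambda(\sigma^nQ_j)=-\one_{-cI_j}(n)$.
\item The function $\one_{I_j}+\one_{-cI_j}$ on $\RR$ does not depend on $j$.
\end{enumerate}
\end{lem}

\begin{proof}
The elements in (1) form a proper subspace which is stable under $\sigma$ and fixed pointwise by $\tau$. It is zero because $\Pcal$ is irreducible.

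Apply $\ell$ to the equation $P_j-Q_j=\lambda(P_j)(P_0-Q_0)$. By Lemma \ref{cycles}, we get $\lambda(P_j)=1$, and hence
\begin{equation}\label{same root}
P_j-Q_j=P_0-Q_0 .
\end{equation}
Thus $\lambda$ is $1$ on the moved elements of $O_0$, is $-1$ on the moved elements of $O_\infty$, and is $0$ on the rest of $O$. This gives the first formula in (2).

The cycle of $\tau\sigma$ through $P_j$ enters $O_0$ at $P_j$, stays there for $i_{j+1}-i_j$ elements, and enters $O_\infty$ at $Q_{j+1}$. By Lemma \ref{cycles}, it returns to $P_j$ after $c(i_{j+1}-i_j)$ further steps. Hence the first moved element after $Q_{j+1}$ in the $\sigma$-cycle $O_\infty$ is $Q_j$, and $Q_j=\sigma^{c(i_{j+1}-i_j)}Q_{j+1}$. It follows that $cI\subset\ZZ$, that $Q_j=\sigma^{-ci_j}Q_0$, and that $\sigma^nQ_0$ is moved exactly for $n\in-cI$. This gives the second formula in (2).

The function in (3) is supported on $\ZZ$. By (2), its value at $n$ is $\lambda(\sigma^n(P_j-Q_j))$, which does not depend on $j$ by \eqref{same root}.
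\end{proof}

\begin{proof}[Proof of Proposition \ref{one variable}]
By Lemma \ref{identity} (1) and (2), we have the implication
\begin{equation}\label{period of I}
I_j=I_0\quad\Longrightarrow\quad \kappa\mid j .
\end{equation}
If $\kappa=1$, then $f$ has only one zero, and it has the first shape in the proposition.

First suppose $c>1$. Assume $I_0\ne I_1$, and let $y$ be an element of least absolute value in the symmetric difference of these sets. Then $y\ne0$. Lemma \ref{identity} (3) gives
\[
\one_{I_0}(y)-\one_{I_1}(y)=\one_{I_1}(-y/c)-\one_{I_0}(-y/c).
\]
The left-hand side is non-zero, whereas the right-hand side vanishes because $|y/c|<|y|$. This contradiction shows $I_0=I_1$. Hence $\kappa=1$ by \eqref{period of I}.

Next suppose $c=1$. Fix $j$, and put $e(y)=\one_I(i_{j+1}+y)-\one_I(i_j-y)$. Lemma \ref{identity} (3) says that
\[
\one_I(i_j+y)+\one_I(i_j-y)=\one_I(i_{j+1}+y)+\one_I(i_{j+1}-y),
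\]
which means that $e$ has period $i_{j+1}-i_j$. Since $i_j$ and $i_{j+1}$ are consecutive in $I$, the function $e$ vanishes on $[i_j-i_{j+1},0]$. Hence $e=0$, that is, $I$ is symmetric about $(i_j+i_{j+1})/2$. Composing the symmetries for $j=0$ and $j=1$, we get $I_2=I_0$. Thus $\kappa\le2$ by \eqref{period of I}.

It remains to treat the case $c=1$ and $\kappa=2$. Put $a=i_1$ and $b=i_2-i_1$. Then $a+b=k=l$, and by Lemma \ref{cycles} the two zeros of $f$ have multiplicities $2a$ and $2b$. We have $a\ne b$, since otherwise $I_1=I_0$. The symmetry for $j=0$ reads $I_1=-I_0$, so Lemma \ref{identity} (1) and (2) give $P_1+Q_0=0$. Hence two roots of $f(x)=s$ have a constant product $\mu\neq0$, and therefore $f(\mu/x)=f(x)$. This involution fixes each zero of $f$, because the two multiplicities are different. So the zeros are $\pm\sqrt\mu$, and $f$ has the second shape.
\end{proof}

\subsection{Proof of Theorem \ref{main ratio}}

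The binomial theorem and the beta integral give
\begin{align}
\ct\biggl(\Bigl(\frac{(1+x)^{k+l}}{x^k}\Bigr)^n\biggr)&=\binom{(k+l)n}{kn},\label{first}\\
\ct\biggl(\Bigl(\frac{(-1)^l(1+x)^{2k}(1-x)^{2l}}{x^{k+l}}\Bigr)^n\biggr)&=\frac{(2kn)!\,(2ln)!}{(kn)!\,(ln)!\,((k+l)n)!}.\label{second}
\end{align}
Indeed, the left-hand side of \eqref{second} is the mean value of $(2\cos\theta)^{2kn}(2\sin\theta)^{2ln}$ (cf.\ \cite{Gessel}). Thus the two families consist of constant terms.

Conversely, let $A$ be an integral factorial ratio of height one, and suppose that $A(n)=\ct(f^ng)$ for all $n$. For a prime $p$, Wilson's theorem gives
\[
\frac{(pm)!}{p^m\,m!}\equiv(-1)^m\pmod p .
\]
Since $\sum_ia_i=\sum_jb_j$, it follows that $A(pn)\equiv A(n)\equiv A(n)^p\pmod p$. We apply Lemma \ref{congruence} with $r=0$ and $A(0)=1$. It shows that $A(n)$ and $\ct(f^n)$ agree under every reduction of large characteristic. Hence $A(n)=\ct(f^n)$ for all $n$.

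The series $F_f$ is algebraic by \cite{RV}, so $\delta(f)\le1$ by Theorem \ref{main algebraic}. It is not rational, by \S\ref{hypergeometric}, and so $\delta(f)=1$. By Lemma \ref{face}, we may assume that $f$ is a Laurent polynomial in one variable with poles at both $0$ and $\infty$. Dividing all exponents by their greatest common divisor does not change $F_f$, so we may also assume that this divisor is $1$.

By \eqref{iso} and \S\ref{hypergeometric}, with $s=1/t$, the conditions (i), (ii) and (iii) of Proposition \ref{one variable} hold. That proposition, together with \eqref{first} and \eqref{second}, gives $A(n)=\gamma^nB(n)$, where $\gamma\ne0$ is a constant and $B$ belongs to one of the two families. Then $A$ and $B$ have the same parameters $\alpha_i$ and $\beta_j$ in \eqref{quotient}. These parameters determine a factorial ratio, so $A=B$. \qed

\begin{rem}
The requirement that $f$ be a Laurent polynomial cannot be dropped. The second sequence in Corollary \ref{examples} is the constant coefficient in the expansion at $x=0$ of the $n$th power of the rational function $(1+x)^8/(x^3(1-x)^2)$. Theorem \ref{main ratio} shows that the pole at $x=1$ cannot be avoided, however many variables are introduced.
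\end{rem}

\end{document}
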